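\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage[intlimits]{amsmath}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{mathptmx}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Symmetry via a convolution estimate in nonlocal problems of variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a bounded nonnegative weak solution of $Iu=f(x,u)$ in a bounded Steiner symmetric open set $\Omega\subset\R^N$, with $u=0$ outside $\Omega$. Here $I$ is a nonlocal operator whose kernel is strictly decreasing in $|z_1|$. Jarohs and Weth proved that $u$ is even in $x_1$ and, unless it vanishes, strictly decreasing in $|x_1|$. We give a short and self-contained proof under their hypotheses. We split off a bounded part $k$ of the kernel and move the planes for the continuous function $k*u$. One integral estimate transfers both weak and strict reflection inequalities from $k*u$ back to $u$.
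\end{abstract}

{\footnotesize
\begin{center}
\textit{Keywords.} Nonlocal Operators $\cdot$ Moving Planes $\cdot$ Steiner Symmetry
\end{center}
}

\section{Introduction}

This note is about the symmetry of solutions to the Dirichlet problem
\[
(P)\qquad\left\{\begin{aligned}
Iu&=f(x,u)&&\text{in $\Omega$,}\\
u&=0&&\text{on $\R^N\setminus\Omega$.}
\end{aligned}\right.
\]
The operator $I$ is defined through the form
\begin{equation}\label{form}
\cJ(u,v)=\frac12\int_{\R^N}\int_{\R^N}(u(x)-u(y))(v(x)-v(y))J(x-y)\,dx\,dy,
\end{equation}
where $J:\R^N\setminus\{0\}\to[0,\infty)$ is measurable and even. Let $\cD(\Omega)$ consist of the measurable functions $u$ on $\R^N$ which vanish outside $\Omega$ and have $\cJ(u,u)<\infty$. By a \emph{solution of $(P)$} we mean a function $u\in\cD(\Omega)$ such that, for each $\phi\in\cD(\Omega)$, the product $f(\cdot,u)\phi$ is integrable and
\[
\cJ(u,\phi)=\int_\Omega f(x,u(x))\phi(x)\,dx.
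\]
We write $x=(x_1,x')$ and work with the hypotheses of \cite{JW16}.
\begin{enumerate}
\item[$(J1)$] $\int_{\R^N}\min\{1,|z|^2\}J(z)\,dz<\infty$, while $\int_{\R^N}J(z)\,dz=\infty$.
\item[$(J2)$] $J(s,z')>J(t,z')$ whenever $|s|<|t|$.
\item[$(D)$] $\Omega$ is open and bounded, and $(sx_1,x')\in\Omega$ whenever $x\in\Omega$ and $|s|\le1$.
\item[$(F1)$] $f:\Omega\times\R\to\R$ is a Carath\'eodory function, and $f(x,\cdot)$ is Lipschitz continuous on bounded sets, uniformly in $x\in\Omega$.
\item[$(F2)$] $f((sx_1,x'),\tau)\ge f(x,\tau)$ whenever $x\in\Omega$, $|s|\le1$ and $\tau\in\R$.
\end{enumerate}
Our aim is a simpler proof of the following result of Jarohs and Weth.

\begin{thm}[{\cite[Theorem 1.1]{JW16}}]\label{main}
Assume $(J1)$, $(J2)$, $(D)$, $(F1)$ and $(F2)$, and let $u\in L^\infty(\Omega)\cap\cD(\Omega)$ be a nonnegative solution of $(P)$. Then $u(-x_1,x')=u(x)$ a.e. If $u\not\equiv0$, then in addition
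\begin{equation}\label{strict}
\essinf_{x\in K}\,\bigl[u(2\lambda-x_1,x')-u(x)\bigr]>0
\quad\text{for $\lambda\ne0$ and compact $K\subset\{x\in\Omega:x_1/\lambda>1\}$,}
\end{equation}
and
\begin{equation}\label{positive}
\essinf_K u>0\quad\text{for compact $K\subset\Omega$.}
\end{equation}
\end{thm}

Property \eqref{strict} is the meaning of ``strictly decreasing in $|x_1|$'' in \cite{JW16}. The solution is not assumed to be continuous, $\Omega$ may be disconnected, and $f(x,0)$ may be negative. With one more paragraph, our argument also gives the second theorem of \cite{JW16}, which admits kernels of compact support.

\begin{thm}[{\cite[Theorem 1.4]{JW16}}]\label{variant}
If $u>0$ a.e. in $\Omega$, then Theorem~\ref{main} remains true with $(J2)$ replaced by
\begin{enumerate}
\item[$(J2)'$] $J(s,z')\ge J(t,z')$ whenever $|s|\le|t|$, and for some $r_0>0$ this inequality is strict whenever $|s|<|t|\le r_0$ and $|z'|\le r_0$.
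\end{enumerate}
\end{thm}

For positive solutions and the Laplacian, results of this kind were obtained with the moving plane method by Gidas, Ni and Nirenberg \cite{GNN} and, in nonsmooth domains, by Berestycki and Nirenberg \cite{BN}. The fractional Laplacian is treated for instance in \cite{BLW,BMS,CLL}, and the logarithmic Laplacian in \cite{PS}. For general kernels, the proof in \cite{JW16} begins with a Poincar\'e inequality from \cite{FKV} and a rearrangement estimate for the first eigenvalue of small sets. It then introduces local energy spaces and antisymmetric supersolutions, proves a weak maximum principle, and deduces a strong one by means of a discontinuous barrier. Finally, Lusin's theorem is used to move the planes. These tools were extended in \cite{J16,JW19}, and they are still the ones invoked in the recent paper \cite{A26}. We know of no other proof of Theorem~\ref{main} in its full generality.

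We also move planes, but we use neither eigenvalues, nor local energy spaces, nor the discontinuous barrier, nor Lusin's theorem. We put
\[
k=\frac{J}{1+\eps J},
\]
with $\eps>0$ so small that $m=\int k$ exceeds the Lipschitz constant of $f$. Both $k$ and $J-k$ inherit the monotonicity of $J$. If $I_0$ is the operator with kernel $J-k$, the equation formally becomes
\[
I_0u+\bigl(mu-f(x,u)\bigr)=k*u.
\]
The term in parentheses is increasing in $u$, which suggests that reflection inequalities for $k*u$ pass to $u$. Proposition~\ref{key} makes this precise, and it is the only place where the equation is tested. Since $k*u$ is continuous, the planes can then be moved by a few lines of elementary analysis.

Several ingredients have been used before. Testing with a truncation on a half space, folding the form onto that half space, comparing with an odd bump function, and the elementary Lemma~\ref{smooth} all occur in \cite{JW16}. Removing an integrable part of a L\'evy kernel is a standard device for jump processes. For integrable kernels, the fact that a supersolution inherits positivity from its convolution with the kernel is pointed out in the introduction of \cite{JW19}. Corollary~\ref{transfer}(i) follows the small measure idea of \cite{BN} in the integral form of Chen, Li and Ou \cite{CLO}. A similar $L^2$ estimate, followed by dominated convergence, is used in \cite{BDV} for a local equation with a convolution source. Corollary~\ref{transfer}(ii) is related to the familiar proof of nonlocal Harnack-type bounds by comparison with a bump, see \cite{BV}. What we add is the monotone splitting, the single estimate it leads to, and the use of $k*u$ to move the planes. No result of the papers above is needed in the proofs.

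Section~\ref{prelim} introduces the kernel $k$, and Section~\ref{reflection} contains the estimate. Theorems~\ref{main} and~\ref{variant} are deduced in Sections~\ref{proof} and~\ref{proof-variant}.

\section{Preliminaries}\label{prelim}

From now on we assume $(J1)$, $(D)$, $(F1)$, $(F2)$ and one of $(J2)$, $(J2)'$. We fix a bounded solution $u\ge0$ of $(P)$ and a common Lipschitz constant $L$ of the functions $f(x,\cdot)$ on $[0,\|u\|_\infty]$. We write $g^+=\max\{g,0\}$ and $\|\psi\|_{C^2}=\max_{|\alpha|\le2}\|\partial^\alpha\psi\|_\infty$.

For $0<s<t<r$ we have $J(s,z')\ge J(-t,z')\ge J(r,z')$. So $J(-t,z')=J(t,z')$ at each continuity point $t$ of the monotone function $J(\cdot,z')$ on $(0,\infty)$. Replacing $J$ by $\frac12[J(z_1,z')+J(-z_1,z')]$ therefore changes it only on a null set, and it preserves the hypotheses. We may thus assume that $J$ is even in $z_1$.

For $\eps>0$, the kernel $k=J/(1+\eps J)$ satisfies $0\le k\le\min\{J,1/\eps\}$, so $k\in L^1(\R^N)\cap L^\infty(\R^N)$ by $(J1)$. By monotone convergence and $(J1)$ we can fix $\eps$ such that
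\begin{equation}\label{mass}
m:=\int_{\R^N}k(z)\,dz\ge L+1.
\end{equation}

For $\lambda\ge0$ let
\[
H_\lambda=\{x_1>\lambda\},\qquad \Omega_\lambda=\Omega\cap H_\lambda,\qquad \bar x=Q_\lambda x=(2\lambda-x_1,x').
\]
Given $\lambda$, we call $g$ \emph{antisymmetric} if $g\circ Q_\lambda=-g$. The functions $t/(1+\eps t)$ and $t-t/(1+\eps t)$ are strictly increasing on $[0,\infty)$. Hence each of the even kernels $j\in\{J,\,k,\,J-k\}$ satisfies
\begin{equation}\label{kernel}
j(\bar x-\bar y)=j(x-y)\quad\text{for $x\ne y$},\qquad
j(x-y)\ge j(x-\bar y)\ge0\quad\text{for $x\ne y$ in $H_\lambda$.}
\end{equation}
We denote the form \eqref{form} with kernel $j$ by $\cJ_j$.

The function $U=k*u$ is continuous, since $k\in L^1$ and $u\in L^\infty$. We shall compare
\[
v_\lambda:=u\circ Q_\lambda-u\qquad\text{and}\qquad V_\lambda:=U\circ Q_\lambda-U=k*v_\lambda.
\]
Thus $V_\lambda(x)$ is continuous in $(\lambda,x)$, and the antisymmetry of $v_\lambda$ gives
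\begin{equation}\label{conv}
V_\lambda(x)=\int_{H_\lambda}\bigl[k(x-y)-k(x-\bar y)\bigr]v_\lambda(y)\,dy\qquad\text{for $x\in H_\lambda$.}
\end{equation}
The bracket is nonnegative, and under $(J2)$ it is positive.

Finally, let $X$ be the space of bounded measurable functions $g$ on $\R^N$ with bounded support and $\cJ(g,g)<\infty$. It contains $u$ and $v_\lambda$. By the Cauchy--Schwarz inequality, the integrals defining the three forms $\cJ_j$ converge absolutely on $X\times X$.

\begin{lemma}\label{smooth}
We have $C^2_c(\R^N)\subset X$, and there is a constant $C_J$ such that
\[
|\cJ(\psi,\phi)|\le C_J\|\psi\|_{C^2}\|\phi\|_1\qquad\text{for $\psi\in C^2_c(\R^N)$, $\phi\in X$.}
\]
\end{lemma}

\begin{proof}
For $z\in\R^N$ and any integrable $\phi$,
\[
\int_{\R^N}(\psi(x+z)-\psi(x))(\phi(x+z)-\phi(x))\,dx=\int_{\R^N}(2\psi(x)-\psi(x+z)-\psi(x-z))\phi(x)\,dx.
\]
The right hand side has modulus at most $C_N\min\{1,|z|^2\}\|\psi\|_{C^2}\|\phi\|_1$. Integrate against $\frac12J(z)\,dz$, first with $\phi=\psi$ and then with $\phi\in X$.
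\end{proof}

\section{The estimate associated with a reflection}\label{reflection}

In this section $\lambda\ge0$ is fixed, and we omit it from $H_\lambda$, $Q_\lambda$, $v_\lambda$ and $V_\lambda$. We first show that the part $J-k$ of the kernel may be discarded when testing with a positive part.

\begin{lemma}\label{kato}
Let $g\in X$ be antisymmetric, and put $w=1_H\,g^+$ and $\phi=w-w\circ Q$. Then $\phi\in X$ and
\[
\int_H(mg-k*g)\,w\,dx\le\frac12\cJ(g,\phi).
\]
\end{lemma}

\begin{proof}
Let $j\in\{J,J-k\}$, and let $p,q$ be antisymmetric with $p=q$ or $p,q\in X$. Reflecting each variable into $H$, and writing $a=j(x-y)$ and $b=j(x-\bar y)$, we get
\begin{align*}
\cJ_j(p,q)&=\int_H\int_H\Bigl[a\,(p(x)-p(y))(q(x)-q(y))+b\,(p(x)+p(y))(q(x)+q(y))\Bigr]dx\,dy\\
&=\int_H\int_H\Bigl[(a-b)(p(x)-p(y))(q(x)-q(y))+2b\,\bigl(p(x)q(x)+p(y)q(y)\bigr)\Bigr]dx\,dy.
\end{align*}
The weights $a-b$ and $b$ are nonnegative by \eqref{kernel}. On $H$ we have $\phi=g^+$, and the map $t\mapsto t^+$ is $1$-Lipschitz, nondecreasing and zero at $0$. The last line therefore gives $\cJ(\phi,\phi)\le\cJ(g,g)$, so that $\phi\in X$, and then $\cJ_{J-k}(g,\phi)\ge0$. Since $g$, $k*g$ and $\phi$ are antisymmetric, we conclude that
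\[
\cJ(g,\phi)\ge\cJ_k(g,\phi)=\int_{\R^N}(mg-k*g)\,\phi\,dx=2\int_H(mg-k*g)\,w\,dx.\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let $C=C_J+m+L$. For every $\eta\in C^2_c(\Omega_\lambda)$, the function $w=1_H(\eta-v)^+$ vanishes outside $\Omega_\lambda$ and satisfies
\begin{equation}\label{estimate}
\|w\|_2^2\le\int_{\Omega_\lambda}\bigl(C\|\eta\|_{C^2}-V\bigr)\,w\,dx.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi=\eta-\eta\circ Q$, so that $\psi=\eta$ on $H$ and $\|\psi\|_{C^2}=\|\eta\|_{C^2}$. Lemma~\ref{kato} with $g=\psi-v$ shows that $\phi=w-w\circ Q$ lies in $X$ and that
\begin{equation}\label{step}
m\|w\|_2^2+\int_H Vw\,dx\le\int_H(k*\psi)\,w\,dx+\frac12\cJ(\psi,\phi)-\frac12\cJ(v,\phi).
\end{equation}
By Lemma~\ref{smooth}, the first two terms on the right add up to at most $(m+C_J)\|\eta\|_{C^2}\|w\|_1$.

On $H\setminus\Omega$ we have $\eta-v=-u\circ Q\le0$, so $w$ vanishes outside $\Omega_\lambda$. For $x\in\Omega_\lambda$ we have $|\bar x_1|\le x_1$, hence $\bar x\in\Omega$ by $(D)$ and $f(\bar x,\cdot)\ge f(x,\cdot)$ by $(F2)$. In particular $\phi\in\cD(\Omega)$. As $\cJ(u\circ Q,\phi)=-\cJ(u,\phi)$, the equation yields
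\[
-\frac12\cJ(v,\phi)=\cJ(u,\phi)=\int_{\Omega_\lambda}\bigl[f(x,u(x))-f(\bar x,u(\bar x))\bigr]w(x)\,dx\le L\int_{\Omega_\lambda}|v|\,w\,dx.
\]
Where $w>0$ we have $v=\eta-w$, so this is at most $L\|w\|_2^2+L\|\eta\|_{C^2}\|w\|_1$. Now \eqref{estimate} follows from \eqref{step} and \eqref{mass}.
\end{proof}

We use the estimate twice, with $\eta=0$ and with a small bump $\eta$. Let
\[
E_\lambda:=\{x\in\Omega_\lambda:V_\lambda(x)<0\}.
\]

\begin{cor}\label{transfer}
\textup{(i)} If $\|k\|_2^2\,|E_\lambda|<1$, then $v\ge0$ a.e. in $H$.

\noindent\textup{(ii)} If $v\ge0$ a.e. in $H$, then $\essinf_Kv>0$ for every compact set $K\subset\Omega_\lambda$ on which $V>0$.
\end{cor}

\begin{proof}
(i) Take $\eta=0$. Then $-v\le w$ in $H$, so \eqref{conv} gives $-V\le k*w\le\|k\|_2\|w\|_2$ in $H$. By \eqref{estimate},
\[
\|w\|_2^2\le\int_{E_\lambda}(-V)\,w\,dx\le\|k\|_2\,|E_\lambda|^{1/2}\,\|w\|_2^2,
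\]
and hence $w=0$ a.e.

(ii) Choose $\zeta\in C^2_c(\Omega_\lambda\cap\{V>0\})$ with $\zeta=1$ on $K$. Take $\eta=t\zeta$, with $t>0$ so small that $C\|\eta\|_{C^2}\le V$ on $\supp\zeta$. Since $v\ge0$ in $H$, we have $w=0$ a.e. outside $\supp\zeta$. The right hand side of \eqref{estimate} is therefore nonpositive. So $w=0$ a.e., and $v\ge t$ a.e. on $K$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

The planes can be moved all the way to the origin under the following condition:
\[
(N)\qquad\text{if $\lambda>0$ and $v_\lambda\ge0$ a.e. in $H_\lambda$, then $V_\lambda>0$ in $\Omega_\lambda$.}
\]

\begin{prop}\label{sweep}
If $(N)$ holds, then $v_0\ge0$ a.e. in $H_0$, \eqref{strict} holds for all $\lambda>0$, and \eqref{positive} holds.
\end{prop}

\begin{proof}
By \eqref{conv} and Corollary~\ref{transfer}(i),
\[
S:=\{\lambda\ge0: v_\lambda\ge0\text{ a.e. in }H_\lambda\}=\{\lambda\ge0:E_\lambda=\varnothing\}.
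\]
This set contains all large $\lambda$. It is closed, because for fixed $x$ the condition $x\in E_\lambda$ is open in $\lambda$. Now let $\lambda\in S$ be positive. By $(N)$, each $x\in\Omega$ with $x_1\ne\lambda$ satisfies $x_1<\lambda$ or $V_\lambda(x)>0$. In both cases $x\notin E_\mu$ for $\mu$ close to $\lambda$. Dominated convergence gives $|E_\mu|\to0$ as $\mu\to\lambda$, so $S$ contains a neighborhood of $\lambda$ by Corollary~\ref{transfer}(i). It follows that $S=[0,\infty)$. By $(N)$ and Corollary~\ref{transfer}(ii), \eqref{strict} holds for all $\lambda>0$.

Given $x\in\Omega$, choose $y=(y_1,x')\in\Omega$ with $y_1>|x_1|$, and let $\lambda=(x_1+y_1)/2>0$. Then $y\in\Omega_\lambda$ and $Q_\lambda y=x$. Since $u\circ Q_\lambda\ge v_\lambda$, \eqref{strict} shows that $u$ has a positive essential infimum near $x$. This proves \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
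Suppose that $u\not\equiv0$, and let $[\alpha,\beta]$ be the smallest interval such that $u=0$ a.e. outside $\{\alpha\le x_1\le\beta\}$. Then $v_\lambda\equiv0$ is possible only if $2\lambda=\alpha+\beta$. Since the bracket in \eqref{conv} is positive under $(J2)$, condition $(N)$ holds whenever $\alpha+\beta\le0$.

The set $\Omega$, the nonlinearity $f$ and the form $\cJ$ are invariant under $Q_0$, so $u\circ Q_0$ also solves $(P)$. Passing to this solution if necessary, we may assume that $\alpha+\beta\le0$. Then Proposition~\ref{sweep} applies to $u$ and gives \eqref{positive}. As $\Omega$ is symmetric, \eqref{positive} forces $\alpha+\beta=0$. Hence the proposition applies to $u\circ Q_0$ as well. The two applications together give $v_0=0$ a.e., and \eqref{strict} for both signs of $\lambda$.
\end{proof}

\section{Proof of the variant for positive solutions}\label{proof-variant}

\begin{proof}[Proof of Theorem~\ref{variant}]
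It is enough to check $(N)$ for every a.e. positive bounded solution, since Proposition~\ref{sweep} then applies to both $u$ and $u\circ Q_0$. Let $\lambda>0$ and $v_\lambda\ge0$ a.e. in $H_\lambda$. Then $V_\lambda\ge0$ in $H_\lambda$, and we must show that $Z=\{x\in\Omega_\lambda:V_\lambda(x)=0\}$ is empty.

Suppose that $x\in Z$. By $(J2)'$, the bracket in \eqref{conv} is positive for $0<|x-y|<r_0$, so $v_\lambda=0$ a.e. in $H_\lambda\cap B_{r_0}(x)$. Put $\delta=\min\{\lambda,r_0/2\}$ and $p=(x_1+\delta,x')$. Then $|\bar p_1|<x_1$, so $\bar p\in\Omega$. Choose an open ball $B$ about $p$, of radius less than $\delta/2$, with $Q_\lambda(B)\subset\Omega$. As $B\subset H_\lambda\cap B_{r_0}(x)$, we have $u=u\circ Q_\lambda>0$ a.e. in $B$. Hence $B$ contains a point $q\in\Omega_\lambda$. Since $v_\lambda=0$ a.e. near $q$, Corollary~\ref{transfer}(ii) shows that $q\in Z$. So for each $x\in Z$ there is $q\in Z$ with $q_1>x_1+\delta/2$. As $Z$ is bounded, it must be empty.
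\end{proof}

\end{document}
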